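\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question}{Question}

\newcommand{\CH}{{\rm CH}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\BCFA}{{\rm BCFA}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Add}{\mathop{\rm Add}}
\newcommand{\Col}{\mathop{\rm Col}}
\newcommand{\Code}{\mathop{\rm Code}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\ot}{\mathop{\rm ot}\nolimits}
\newcommand{\cf}{\mathop{\rm cf}}
\newcommand{\cof}{\mathop{\rm cof}}
\newcommand{\restrict}{{\upharpoonright}}

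\begin{document}

\title{Rigid forcing categories above $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of forcings $\Gamma$ is called \emph{well-behaved} if it is iterable, has the usual closure properties, and each of its members is absorbed by one whose generic filter stays unique under further forcing in $\Gamma$. Asper\'o and Viale attached to each such class a category forcing axiom for $H(\lambda_\Gamma^+)$, where $\lambda_\Gamma^+$ is the least cardinal that $\Gamma$ can collapse. Their examples have $\lambda_\Gamma\leq\omega_1$. We prove that for every regular uncountable $\kappa$, adding a Cohen subset of $\kappa$ produces a well-behaved class with $\lambda_\Gamma=\kappa$. For $\kappa=\omega_2$ such a class exists outright under $\CH$ and $\diamondsuit(\omega_2\cap\cof(\omega_1))$, and in $L$ it can be defined without parameters. The resulting axiom is consistent with $\GCH$, makes the theory of $H(\kappa^+)$ invariant under forcings in $\Gamma$ that preserve the axiom, and implies $2^\kappa=\kappa^+$. The case $\kappa=\omega_1$ gives a category forcing axiom compatible with $\CH$.
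\end{abstract}

\maketitle

\section{Introduction}\label{section_introduction}

A complete boolean algebra $\B$ is said to have a \emph{unique generic} if forcing with $\B$ adds only one $V$-generic filter on $\B$. Given a class of forcings $\Gamma$, one may ask that this uniqueness survive further forcing in $\Gamma$. Viale \cite{Via} proved from large cardinals that algebras of this kind are dense among the stationary set preserving ones. This allowed him to use the class itself as a forcing notion, and led to the axiom ${\rm MM}^{+++}$ and to generic absoluteness for $L({\rm Ord}^{\omega_1})$. Asper\'o and Viale \cite{AV} isolated the properties of a class on which this theory rests, and verified them for the proper forcings, the semiproper forcings and many subclasses of these.

We state the properties in the form in which we will verify them. Let $\Gamma$ be definable from a parameter. A \emph{$\Gamma$-extension} of a model $W$ is a generic extension by a member of $\Gamma^W$. Let $\lambda_\Gamma^+$ be the least cardinal collapsed by some member of $\Gamma$. A complete homomorphism $i:\B\to\C$, not necessarily injective, is \emph{correct} if $V[H]$ is a $\Gamma$-extension of $V[i^{-1}[H]]$ for every generic $H\subseteq\C$. An algebra $\B\in\Gamma$ is \emph{$\Gamma$-rigid} if for each $\C\in\Gamma$ there is at most one correct $i:\B\to\C$.

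In the \emph{iteration game}, two players build a chain $\B_0\subseteq\B_1\subseteq\cdots$ of length ${\rm Ord}$, where $\B_0$ is trivial and each algebra is a correctly included complete subalgebra of all later ones. Player I moves at odd stages. Player II moves at even stages, must play the direct limit at stages of cofinality at least $\lambda_\Gamma$, and wins if she can always move.

\begin{definition}\label{definition_well_behaved}
A class $\Gamma$ with $\lambda_\Gamma=\kappa$ regular is \emph{well-behaved} if the following hold in $V$ and in every $\Gamma$-extension.
\begin{enumerate}
\item $\lambda_\Gamma=\kappa$, and $\Gamma$ contains all ${<}\kappa$-closed forcings.
\item $\Gamma$ is closed under forcing equivalence, restrictions, lottery sums, complete subalgebras and two-step iterations.
\item $\Gamma$ is $\Delta_2$-definable in its parameter, and $\Gamma\cap V_\delta=\Gamma^{V_\delta}$ for all inaccessible $\delta>\kappa$.
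\item Player II has a winning strategy in the iteration game.
\item Every $\B\in\Gamma$ is a correctly included complete subalgebra of a $\Gamma$-rigid algebra.
\end{enumerate}
\end{definition}

The examples in \cite{AV} all have $\lambda_\Gamma\leq\omega_1$. That paper leaves open whether there can be a well-behaved class with $\lambda_\Gamma\geq\omega_2$, and to our knowledge no example has been found since. The obvious iterable candidates, such as the $\kappa$-strategically closed forcings, fail for a simple reason.

\begin{observation}
Suppose $\Gamma$ is closed under two-step iterations, and $\B\in\Gamma$ is atomless and forces that $\B\in\Gamma$. Then $\B$ is not $\Gamma$-rigid.
\end{observation}

Indeed, the two coordinate embeddings of $\B$ into the completion of $\B\times\B$ are correct and distinct. So a well-behaved class must contain forcings that exclude one another, and it must still be iterable. In this article we show that this can be arranged at every regular uncountable cardinal.

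\begin{theorem}\label{theorem_cohen}
Suppose $\kappa$ is a regular uncountable cardinal. Then $\Add(\kappa,1)$ forces that there is a well-behaved class $\Gamma$ of ${<}\kappa$-distributive forcings with $\lambda_\Gamma=\kappa$.
\end{theorem}

At successors of regular cardinals, the preliminary forcing can be replaced by a diamond principle.

\begin{theorem}\label{theorem_diamond}
Suppose $\mu^{<\mu}=\mu$, $\kappa=\mu^+$ and $\diamondsuit(\kappa\cap\cof(\mu))$ holds. Then there is a well-behaved class $\Gamma$ of ${<}\kappa$-distributive forcings with $\lambda_\Gamma=\kappa$. If $V=L$ and $\kappa=\omega_n$ with $0<n<\omega$, then $\Gamma$ can be defined without parameters.
\end{theorem}

For $\B,\C\in\Gamma$, write $\C\leq\B$ if there is a correct $i:\B\to\C$. For inaccessible $\lambda$, the \emph{category forcing} $\U_\lambda$ is $\Gamma\cap V_\lambda$ with this ordering. Let $\BCFA_\lambda(\Gamma)$ say that $\U_\lambda$ forces $H(\kappa^+)^V\prec H(\kappa^+)$. This is the bounded category forcing axiom of \cite{AV}, as interpreted in $V_\lambda$.

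\begin{theorem}\label{theorem_absoluteness}
Let $\Gamma$ be the class from Theorem \ref{theorem_cohen} or Theorem \ref{theorem_diamond}. Suppose $\kappa<\delta<\lambda$, where $\delta$ and $\lambda$ are inaccessible and $V_\delta\prec V_\lambda$.
\begin{enumerate}
\item $\U_\delta$ belongs to $\Gamma$, preserves $\GCH$, and forces $\delta=\kappa^+$ and $\BCFA_\lambda(\Gamma)$.
\item Suppose $W$ is an extension of $V$ by a member of $\U_\lambda$, and $W'$ is an extension of $W$ by a member of $\U_\lambda^W$. If both satisfy $\BCFA_\lambda(\Gamma)$, then $H(\kappa^+)^W\prec H(\kappa^+)^{W'}$.
\end{enumerate}
\end{theorem}

Taking $\kappa=\omega_2$ gives a category forcing axiom for $H(\omega_3)$. Taking $\kappa=\omega_1$ gives one that is compatible with $\CH$, whereas the axioms for proper and semiproper forcing refute $\CH$. The passage from well-behavedness to Theorem \ref{theorem_absoluteness} is due to Asper\'o and Viale, and we include a proof for completeness. We also note that generic absoluteness for $H(\kappa^+)$ under closed forcing was obtained by Audrito and Viale \cite{AuV} from resurrection axioms, which need no rigidity. What is new here is the existence of the classes.

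Like the bounded proper forcing axiom \cite{Moo,CV}, our axioms bound a power set by means of a definable well-order. Already their $\Sigma_1$ part does so.

\begin{theorem}\label{theorem_wellorder}
Let $\Gamma$ be as above, and work in any $\Gamma$-extension. Suppose every $\Q\in\Gamma$ forces $H(\kappa^+)^V\prec_{\Sigma_1}H(\kappa^+)$. Then $2^\kappa=\kappa^+$, and $\mathcal P(\kappa)$ has a well-order that is $\Delta_1$ over $H(\kappa^+)$ in the parameter of $\Gamma$.
\end{theorem}

Our proofs build on the construction of rigid saturated ideals by Cody and Eskew \cite{CE}. Adapting the coding of Friedman and Magidor \cite{FM}, they make a generic filter unique by recording each of its bits in a pair of stationary sets, exactly one of which is destroyed. They obtain as many pairs as they need from coherent diamond sequences, which are read off a single Cohen generic by means of order types. We use pairs of the same kind, one for each ordinal. Coding by order types is also familiar from Woodin's $\psi_{AC}$ \cite{Woo}.

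Two further problems arise in our setting. First, $\Gamma$ must be allowed to destroy either set in a pair, but never both. So the obligation to preserve one set has to take effect once its partner is gone. Second, a subalgebra of a coding forcing may destroy only part of a set, and infinitely many such steps could destroy both sets at a limit stage. We deal with this by assigning to each forcing a bound above which it leaves the pairs intact. Player II uses her moves to settle every pair below the current bound.

Section \ref{section_coding} introduces the pairs, and Section \ref{section_class} proves Theorems \ref{theorem_cohen} and \ref{theorem_diamond}. Theorem \ref{theorem_absoluteness} is proved in Section \ref{section_category}. Section \ref{section_power} contains the proof of Theorem \ref{theorem_wellorder} and some open questions.

\section{Preliminaries}\label{section_preliminaries}

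Throughout, $\kappa$ is regular and uncountable. We do not distinguish a poset from its boolean completion. A forcing, or a generic extension, is \emph{distributive} if it adds no sequences of ordinals of length less than $\kappa$. A poset is \emph{strategically closed} if the second player has a winning strategy in the usual game of length $\kappa$, in which a descending sequence is built and she moves at even and limit stages. The following is standard; see \cite{Cum} for background.

\begin{fact}\label{fact_strategic}
Every ${<}\kappa$-closed forcing is strategically closed. Strategically closed forcings are distributive, preserve stationary subsets of $\kappa$, and remain strategically closed in distributive extensions. They are closed under restrictions, lottery sums, complete subalgebras, two-step iterations and ${<}\kappa$-support iterations.
\end{fact}

For subalgebras, the second player runs her strategy in the larger algebra and plays the projections of its moves. For iterations, she follows a strategy in each coordinate.

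For $\alpha\geq\kappa$, let $P_\kappa(\alpha)$ be the set of $z\subseteq\alpha$ with $|z|<\kappa$ and $z\cap\kappa\in\kappa$. Clubs in $P_\kappa(\alpha)$ remain clubs in distributive extensions. If $\alpha\leq\beta$, then the map $z\mapsto z\cap\alpha$ sends each club in $P_\kappa(\beta)$ to a set containing a club, and the preimage of a club is a club.

For a cofinal set $X\subseteq P_\kappa(\alpha)$, let $\D(X)$ consist of the continuous $\subseteq$-increasing sequences $\langle z_\xi:\xi\leq\nu\rangle$ from $X$ such that $\nu<\kappa$ and the ordinals $z_\xi\cap\kappa$ are strictly increasing. The ordering is end-extension. This poset is computed in the same way in all distributive extensions. We call $X$ \emph{fat} if $\D(X)$ is distributive. In that case the generic sequence has length $\kappa$ and enumerates a club contained in $X$. Thus in the extension, stationary subsets of $P_\kappa(\alpha)$ correspond to stationary subsets of $\kappa$.

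\begin{definition}
A forcing $\Q$ \emph{respects} a fat set $X$ if $\D(X)$ forces that $\Q$ is strategically closed.
\end{definition}

This is a form of Shelah's completeness relative to a stationary set \cite[Chapter V]{She}. If $\Q$ respects $X$, then $\D(X)\times\Q$ is distributive. Hence $\Q$ is distributive and $X$ remains fat in $V^\Q$.

\begin{lemma}\label{lemma_club}
Let $X\subseteq P_\kappa(\alpha)$ be cofinal.
\begin{enumerate}
\item If $X$ contains a club, then $\D(X)$ is strategically closed.
\item Suppose $X$ is fat and $\Q$ respects $X$. Then $\Q$ is strategically closed in every distributive extension $W$ in which $X$ contains a club.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the second player ends each of her moves with a new element of the club. At a limit stage, the union of these elements is in the club and can be put on top.

For (2), note that $\D(X)$ is strategically closed in $W$ by (1). If $H\subseteq\D(X)$ is generic over $W$, then $\Q$ is strategically closed in $V[H]$, and therefore in $W[H]$. So $\D(X)\times\Q$ is strategically closed in $W$, and so is its factor $\Q$.
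\end{proof}

\begin{lemma}\label{lemma_iteration}
Let $X$ be fat. The forcings that respect $X$ include the strategically closed ones. They are closed under restrictions, lottery sums, complete subalgebras, two-step iterations and ${<}\kappa$-support iterations.
\end{lemma}

\begin{proof}
Only the last claim needs more than Fact \ref{fact_strategic}. Let $\langle\P_\xi,\dot\Q_\xi:\xi<\beta\rangle$ be a ${<}\kappa$-support iteration whose iterands are forced to respect $X$. Let $H\subseteq\D(X)$ be generic. In $V[H]$, form the ${<}\kappa$-support iteration $\langle\P'_\xi\rangle$ of the same iterands, allowing all names of $V[H]$ in conditions. We show by induction on $\eta\leq\beta$, for all $H$, that $\P'_\eta$ is strategically closed and $\P_\eta$ is dense in it.

For $\xi<\eta$, the induction hypothesis says that $\P_\xi$ respects $X$. So $\D(X)$ is unchanged in $V^{\P_\xi}$, and $\dot\Q_\xi$ is forced over $V[H]$ to be strategically closed. Thus the second player wins on $\P'_\eta$ by playing coordinatewise. Density is clear if $\eta$ is a successor or $\cf(\eta)\geq\kappa$.

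In the remaining case, let $q\in\P'_\eta$. Since $\P'_\eta$ is distributive, the first player can always decide, for all coordinates in the current support, names from $V$ that are equal to the current entries. So there is a run below $q$ in which the second player follows her strategy, her moves are $q_0\geq q_1\geq\cdots$, and for some names $\tau_{n,\xi}\in V$,
\[q_{n+1}\restrict\xi\Vdash q_n(\xi)=\tau_{n,\xi}\quad\text{for all }\xi\in\supp(q_n).\]
The family of these names has size less than $\kappa$, so it lies in $V$. Define $p\in\P_\eta$ with support $\bigcup_n\supp(q_n)$ by letting $p(\xi)$ name a lower bound for the $\tau_{n,\xi}$ if there is one, and the trivial condition otherwise.

Suppose $p\restrict\xi\leq q_n\restrict\xi$ for all $n$. Then $p\restrict\xi$ forces that the $\tau_{n,\xi}$ are the moves of a winning strategy in $\dot\Q_\xi$, so it forces that they have a lower bound. Hence $p\restrict(\xi+1)\leq q_n\restrict(\xi+1)$ for all $n$. By induction on $\xi$, we get $p\leq q$.
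\end{proof}

We will also use two standard facts about ${<}\kappa$-support iterations \cite{Bau}. Direct limits are taken at all stages of cofinality at least $\kappa$. If an initial segment is distributive, then the quotient by it is equivalent to the ${<}\kappa$-support iteration of the remaining iterands.

\section{Coherent pairs of stationary sets}\label{section_coding}

Fix a function $f:\kappa\to(\kappa\times2)\cup\{*\}$, and write $f(z)$ for $f(z\cap\kappa)$. For $\alpha\geq\kappa$ and $i<2$, put
\begin{align*}
N_\alpha&=\{z\in P_\kappa(\alpha):f(z)=*\},\\
E^i_\alpha&=\{z\in P_\kappa(\alpha):f(z)=(\ot(z),i)\},\\
X^i_\alpha&=N_\alpha\cup E^i_\alpha,\\
Y_\alpha&=N_\alpha\cup\{z\in P_\kappa(\alpha):f(z)=(\gamma,j)\text{ for some $\gamma\geq\ot(z)$ and $j<2$}\}.
\end{align*}
The sets $E^0_\alpha$ and $E^1_\alpha$ form the pair at $\alpha$. We say that $(\alpha,i)$ is \emph{dead} if $\D(X^i_\alpha)$ forces that $E^i_\alpha$ is nonstationary, and \emph{alive} otherwise. An ordinal $\chi\geq\kappa$ is a \emph{bound} for $\Q$ if $\Q$ respects $Y_\chi$.

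\begin{definition}
The function $f$ is \emph{sound} if:
\begin{enumerate}
\item[(S1)] $N_\kappa$ is cofinal and fat;
\item[(S2)] for every $\alpha\geq\kappa$, at least one of $(\alpha,0)$ and $(\alpha,1)$ is alive;
\item[(S3)] for all sufficiently large $\al\!\!\alpha$, both are alive.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma_basic}
Assume {\rm(S1)}.
\begin{enumerate}
\item Every $X$ with $N_\alpha\subseteq X\subseteq P_\kappa(\alpha)$ is fat.
\item If $\chi$ is a bound for $\Q$, then $\Q$ respects $N_\kappa$, and it respects $Y_\alpha$, $X^0_\alpha$ and $X^1_\alpha$ for all $\alpha\geq\chi$. In particular, $\Q$ is distributive and preserves {\rm(S1)}.
\item If $E^i_\alpha$ is nonstationary, then $(\alpha,i)$ is dead. If $(\alpha,i)$ is dead, then it is dead in every distributive extension satisfying {\rm(S1)}.
\item If $(\alpha,i)$ is alive and $\Q$ respects $X^i_\alpha$, then $\Q$ forces that $(\alpha,i)$ is alive.
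\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $X$ contains a club after forcing with $\D(N_\kappa)$. By Lemma \ref{lemma_club}(1), $\D(N_\kappa)\times\D(X)$ is distributive.

For (2), we have $X^i_\alpha\subseteq Y_\alpha$, and $z\cap\chi\in Y_\chi$ whenever $z\in Y_\alpha$. So if any of the listed sets contains a club, then so does $Y_\chi$. Now apply Lemma \ref{lemma_club}(2).

Part (3) holds because $\D(X^i_\alpha)$ is the same poset in both models and clubs remain clubs.

For (4), let $d\in\D(X^i_\alpha)$ force that $E^i_\alpha$ is stationary. In the extension below $d$, we have $|\alpha|=\kappa$ and $\Q$ is strategically closed, so $\Q$ preserves the stationarity of $E^i_\alpha$. Reading the product in the other order, $\Q$ forces that $d$ still forces $E^i_\alpha$ to be stationary.
\end{proof}

The next lemma will make our class locally definable. For a poset $\Q$, let $\chi_\Q=((|\Q|+\kappa)^{<\kappa})^+$.

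\begin{lemma}\label{lemma_reflection}
Assume {\rm(S1)}.
\begin{enumerate}
\item If $\Q$ has a bound, then $\chi_\Q$ is a bound for $\Q$.
\item If $\kappa^{<\kappa}=\kappa$ and some $(\alpha,i)$ is dead, then $(\bar\alpha,i)$ is dead for some $\bar\alpha<\kappa^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\nu=(|\Q|+\kappa)^{<\kappa}$ and assume that the underlying set of $\Q$ is contained in $\nu$. Let $\chi$ be a bound. Take a large regular $\theta$ and $M\prec H(\theta)$ of size $\nu$, with $M^{<\kappa}\subseteq M$ and $(\nu+1)\cup\{f,\Q,\chi\}\subseteq M$. The transitive collapse $M\to\bar M$ fixes $f$ and $\Q$, and sends $\chi$ to some $\bar\chi<\nu^+$. Since $\bar M$ is closed under ${<}\kappa$-sequences, the collapse sends $\D(Y_\chi)$ to $\D(Y_{\bar\chi})$.

Let $H\subseteq\D(Y_{\bar\chi})$ be generic over $V$. By elementarity, $\bar M[H]$ has a winning strategy for the second player on $\Q$. Every position of the game in $V[H]$ lies in $V$, and hence in $\bar M$. So the strategy is winning in $V[H]$. Thus $\bar\chi$ is a bound, and so is $\chi_\Q$.

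For (2), argue in the same way with $\nu=\kappa$ and $\alpha\in M$. If $H\subseteq\D(X^i_{\bar\alpha})$ is generic over $V$, then $\bar M[H]$ has a club disjoint from $E^i_{\bar\alpha}$, and this is a club in $V[H]$.
\end{proof}

We now produce sound functions. The first part of the next lemma is a variant of the construction of coherent diamonds in \cite{CE}.

\begin{lemma}\label{lemma_sound}
In each of the following cases there is a function $f$ satisfying {\rm(S1)} for which every $(\alpha,i)$ is alive.
\begin{enumerate}
\item The universe is a generic extension by $\Add(\kappa,1)$.
\item $\kappa=\mu^+$, $\mu^{<\mu}=\mu$ and $\diamondsuit(\kappa\cap\cof(\mu))$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View $\Add(\kappa,1)$ as adding $f$ by initial segments, and let $\dot X$ name $N_\kappa$ or some $X^i_\alpha$. Call a condition $(p,d)\in\Add(\kappa,1)*\D(\dot X)$ \emph{flat} if $d$ is a ground model sequence whose last element $z$ satisfies $\dom(p)=(z\cap\kappa)+1$. Flat conditions are dense, since we may always add a large $z$ and give $z\cap\kappa$ the value $*$.

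Consider a strictly descending sequence of flat conditions of limit length less than $\kappa$, and let $z$ be the union of their last elements. The union of the first coordinates has domain $z\cap\kappa$. We obtain a lower bound by giving $z\cap\kappa$ the value $*$ and putting $z$ on top. So the flat conditions are ${<}\kappa$-closed, which gives (S1).

If $\dot X$ names $X^i_\alpha$, then we may instead give $z\cap\kappa$ the value $(\ot(z),i)$. Let $\dot C$ name a club in $P_\kappa(\alpha)$. Below any condition, build a descending $\omega$-sequence of flat conditions whose last elements are interleaved with sets forced to be in $\dot C$. The second kind of lower bound forces $z\in\dot C\cap E^i_\alpha$. Thus $(\alpha,i)$ is alive.

(2) Note that $\kappa^{<\kappa}=\kappa$. Fix a diamond sequence $\langle(R_\delta,j_\delta):\delta\in\kappa\cap\cof(\mu)\rangle$ that guesses pairs $(R,j)$ with $R\subseteq\kappa\times\kappa$ and $j<3$. Let $f(\delta)=(\ot(R_\delta),j_\delta)$ if $\cf(\delta)=\mu$, $R_\delta$ well-orders $\delta$ and $j_\delta<2$. Otherwise let $f(\delta)=*$.

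Call a set $A\subseteq P_\kappa(\alpha)$ \emph{good} if it is stationary and $\cf(z\cap\kappa)=\mu$ for all $z\in A$. Guessing $j=2$ shows that $N_\kappa$ has a good subset. Guessing a well-order of $\kappa$ of type $\alpha$ shows that $E^i_\alpha$ is good for $\kappa\leq\alpha<\kappa^+$.

Suppose $\alpha<\kappa^+$, $N_\alpha\subseteq X\subseteq P_\kappa(\alpha)$, and $A\subseteq X$ is good. We claim that $\D(X)$ is distributive and preserves the stationarity of $A$. The poset is ${<}\mu$-closed, because $f$ takes the value $*$ at ordinals of cofinality less than $\mu$. Since $\mu^{<\mu}=\mu$, any given condition and name belong to some $M\prec H(\theta)$ of size $\mu$ with $M^{<\mu}\subseteq M$ and $M\cap\alpha\in A$. Below the condition, build a descending $\mu$-sequence of members of $M$ that meets every dense set in $M$. Its union, with $M\cap\alpha$ on top, is a condition. This condition decides every name in $M$ for a $\mu$-sequence of ordinals, and it forces $M\cap\alpha$ into every club named in $M$. The claim follows.

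So (S1) holds, and $(\alpha,i)$ is alive whenever $\alpha<\kappa^+$. By Lemma \ref{lemma_reflection}(2), every $(\alpha,i)$ is alive.
\end{proof}

\section{Rigidity with iterability}\label{section_class}

From now on we assume that $f$ is sound.

\begin{definition}\label{definition_gamma}
Let $\Gamma$ be the class of forcings $\Q$ such that:
\begin{enumerate}
\item[(G1)] $\Q$ has a bound;
\item[(G2)] whenever $(\alpha,1-i)$ is dead, $\Q$ respects $X^i_\alpha$;
\item[(G3)] $\Q$ forces {\rm(S2)}.
\end{enumerate}
\end{definition}

By Lemma \ref{lemma_basic}, the instances of (G2) and (G3) at ordinals above a bound for $\Q$ hold automatically. So by Lemma \ref{lemma_reflection}(1), $\Q\in\Gamma$ if and only if $\chi_\Q$ is a bound for $\Q$ and (G2) and (G3) hold for all $\alpha<\chi_\Q$. We take this as the official definition. It is decided a few ranks above $\chi_\Q$ and the rank of $\Q$, so it satisfies Definition \ref{definition_well_behaved}(3).

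\begin{lemma}\label{lemma_closure}
Every member of $\Gamma$ is distributive and forces that $f$ is sound. The class $\Gamma$ contains all strategically closed forcings, and it has the closure properties of Definition \ref{definition_well_behaved}(2).
\end{lemma}

\begin{proof}
Let $\Q\in\Gamma$. It is distributive and preserves (S1) by Lemma \ref{lemma_basic}(2). It preserves (S2) by (G3), and (S3) by Lemma \ref{lemma_basic}(2) and (4). A strategically closed forcing respects every fat set, so it lies in $\Gamma$ by Lemma \ref{lemma_basic}(4).

Closure under forcing equivalence, restrictions and lottery sums follows from Lemma \ref{lemma_iteration}, since any ordinal above a bound is a bound. A complete subalgebra $\P$ of $\Q\in\Gamma$ inherits (G1) and (G2). If $\P$ could make both $(\alpha,0)$ and $(\alpha,1)$ dead, then by Lemma \ref{lemma_basic}(3) so could $\Q$. So $\P\in\Gamma$.

Finally, suppose $\P\in\Gamma$ forces $\dot\Q\in\Gamma$. Any sufficiently large ordinal is a bound for $\P$ and is forced to be a bound for $\dot\Q$, so it is a bound for $\P*\dot\Q$. If $(\alpha,1-i)$ is dead, then it stays dead in $V^\P$, so both $\P$ and $\dot\Q$ respect $X^i_\alpha$. Condition (G3) for $\P*\dot\Q$ follows from (G3) for $\dot\Q$.
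\end{proof}

In particular, $\Col(\kappa,\kappa^+)\in\Gamma$ and $\lambda_\Gamma=\kappa$. Two forcings that give the same extension agree below suitable conditions. So by closure under restrictions and lottery sums, an inclusion $\B\subseteq\C$ is correct exactly when $\C$ is equivalent to $\B*\dot\Q$ over $\B$, with $\dot\Q$ forced to be in $\Gamma$.

We next define the coding forcing. Let $\theta\geq\kappa$, and let $c$ be a partial function from $[\kappa,\theta)$ to $2$. Put
\[Z_c=\{z\in P_\kappa(\theta): z\cap\alpha\notin E_\alpha^{c(\alpha)}\text{ for all }\alpha\in z\cap\dom(c)\},\]
and let $\Code(c)=\D(Z_c)$.

\begin{lemma}\label{lemma_code}
Suppose $(\alpha,1-c(\alpha))$ is alive for every $\alpha\in\dom(c)$. Then $\Code(c)$ belongs to $\Gamma$, has $\theta$ as a bound, and forces that $E^{c(\alpha)}_\alpha$ is nonstationary for every $\alpha\in\dom(c)$.
\end{lemma}

\begin{proof}
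If $\alpha\in z$, then $\ot(z\cap\alpha)<\ot(z)$. Hence $Y_\theta\subseteq Z_c$. So $Z_c$ is fat, and $\theta$ is a bound for $\Code(c)$ by Lemma \ref{lemma_club}(1). In the extension $Z_c$ contains a club, which gives the last assertion.

We claim that $\Code(c)$ respects $X^j_\beta$ whenever $(\beta,j)$ is not in the graph of $c$. We may assume $\beta<\theta$. The map $\alpha\mapsto\ot(z\cap\alpha)$ is injective on $z$. So if $z\in P_\kappa(\theta)$, $\beta\in z$ and $z\cap\beta\in X^j_\beta$, then $z\in Z_c$. Thus $Z_c$ contains a club as soon as $X^j_\beta$ does, and the claim follows from Lemma \ref{lemma_club}(1).

If $(\beta,1-j)$ is dead, then by hypothesis $(\beta,j)$ is not in the graph of $c$. This gives (G2). For each $\beta$ there is $j$ such that $(\beta,j)$ is alive and not in the graph of $c$. By Lemma \ref{lemma_basic}(4), this gives (G3).
\end{proof}

\begin{lemma}\label{lemma_game}
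Player II has a winning strategy in the iteration game.
\end{lemma}

\begin{proof}
Player II takes limits with ${<}\kappa$-support. A run is then a ${<}\kappa$-support iteration $\langle\P_\xi,\dot\Q_\xi\rangle$ in which Player I chooses $\dot\Q_\xi$ for even $\xi$ and Player II chooses it for odd $\xi$. At odd $\xi$, she lets $\chi_\xi$ be the least ordinal that is forced to be a bound for each earlier iterand. She plays $\Code(c)$ with $\theta=\chi_\xi$, where $\dom(c)=[\kappa,\chi_\xi)$ and $c(\alpha)$ is the least $i$ such that $(\alpha,1-i)$ is alive in $V^{\P_\xi}$. This is a legal move by (S2) and Lemma \ref{lemma_code}, and $\chi_\xi$ is a bound for it.

We show by induction on $\beta$ that for each $\xi<\beta$, the quotient $\P_\beta/G_\xi$ is forced to be in $\Gamma$. Successor steps follow from Lemma \ref{lemma_closure}. Suppose $\beta$ is a limit, and let $\chi$ be the supremum of the $\chi_\eta$ for odd $\eta<\beta$. Then $\chi$ is a bound for every iterand. By Lemma \ref{lemma_iteration}, it is a bound for every quotient $\P_\beta/G_\xi$. This gives (G1).

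If $(\alpha,1-i)$ is dead in $V[G_\xi]$, then it is dead at all later stages below $\beta$. So every later iterand respects $X^i_\alpha$, and by Lemma \ref{lemma_iteration} so does $\P_\beta/G_\xi$. This gives (G2), for every $\xi<\beta$.

It remains to check (S2) in $V[G_\beta]$. If $\alpha\geq\chi$, choose $i$ such that $(\alpha,i)$ is alive in $V$. Since $\P_\beta$ respects $X^i_\alpha$, it is still alive in $V[G_\beta]$. If $\alpha<\chi$, choose an odd $\eta<\beta$ with $\alpha<\chi_\eta$. In $V[G_{\eta+1}]$ there is $i$ such that $(\alpha,1-i)$ is dead, and $(\alpha,i)$ is alive there by soundness. By the previous paragraph, $\P_\beta/G_{\eta+1}$ respects $X^i_\alpha$. So $(\alpha,i)$ is alive in $V[G_\beta]$.
\end{proof}

Call $\C\in\Gamma$ \emph{self-coding} if no $\Gamma$-extension of $V$ contains two distinct $V$-generic filters on $\C$. Such an algebra is $\Gamma$-rigid, since two distinct correct homomorphisms from $\C$ into a member of $\Gamma$ would pull some generic filter back to distinct generic filters on $\C$.

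\begin{lemma}\label{lemma_self_coding}
Every $\B\in\Gamma$ is a correctly included complete subalgebra of a self-coding algebra.
\end{lemma}

\begin{proof}
We first associate with each $\P\in\Gamma$ a name $\dot c$. Using (S3), choose a bound $\chi$ for $\P$ such that both $(\alpha,0)$ and $(\alpha,1)$ are alive for all $\alpha\geq\chi$. They remain alive in $V^\P$. Enumerate $\P$ as $\langle p_\zeta:\zeta<\nu\rangle$. Given a generic $G\subseteq\P$, let $c(\chi+\zeta)=1$ if $p_\zeta\in G$, and let $c(\chi+\zeta)=0$ otherwise. By Lemma \ref{lemma_code}, $\Code(c)$ is in $\Gamma^{V[G]}$.

Suppose a $\Gamma$-extension $W$ of $V$ contains $V$-generic filters $G*H$ and $G'*H'$ on $\P*\Code(\dot c)$. If $p_\zeta$ belonged to exactly one of $G$ and $G'$, then one of $E^0_{\chi+\zeta}$ and $E^1_{\chi+\zeta}$ would be nonstationary in $V[G*H]$, and the other in $V[G'*H']$. Both would then be nonstationary in $W$, contrary to the soundness of $f$ in $W$. So $G=G'$.

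Now run the iteration game for $\kappa$ stages, with Player II following her strategy. Player I opens with $\B$, and at each later position $\P_\xi$ he plays $\Code(\dot c)$ for the name $\dot c$ associated with $\P_\xi$. Then $\P_\kappa\in\Gamma$, and $\B$ is correctly included in it. Two $V$-generic filters on $\P_\kappa$ that lie in a common $\Gamma$-extension agree on $\P_\xi$ for all $\xi<\kappa$. Since $\P_\kappa$ is a direct limit, they are equal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem_cohen} and \ref{theorem_diamond}]
By Lemma \ref{lemma_sound}, there is a sound $f$ in both cases. Let $\Gamma$ be given by Definition \ref{definition_gamma}. Clause (3) of Definition \ref{definition_well_behaved} was checked after that definition. Clauses (1) and (2) follow from Lemma \ref{lemma_closure}, clause (4) from Lemma \ref{lemma_game}, and clause (5) from Lemma \ref{lemma_self_coding}. These arguments use only the soundness of $f$, which holds in every $\Gamma$-extension. So $\Gamma$ is well-behaved.

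Suppose $V=L$ and $\kappa=\omega_n$. Then the hypotheses of Theorem \ref{theorem_diamond} hold. Let $f$ be the $<_L$-least function such that, in $L$, (S1) holds and $(\alpha,i)$ is alive for all $\alpha\in[\kappa,\kappa^+)$ and $i<2$. By Lemma \ref{lemma_reflection}(2), every $(\alpha,i)$ is alive in $L$. The definition of $f$ refers only to $\omega_n$ and to $L_\theta$, where $\theta=(\kappa^{+\omega})^L$. It therefore picks out the same function in all $\Gamma$-extensions of $L$, and no parameter is needed.
\end{proof}

\section{Rigidity with absoluteness}\label{section_category}

In this section we prove Theorem \ref{theorem_absoluteness}, following the ideas of \cite{Via} and \cite{AV}. Call an inaccessible $\delta>\kappa$ \emph{suitable} if (S3) holds from some ordinal below $\delta$ onward. For the functions of Lemma \ref{lemma_sound}, every inaccessible above $\kappa$ is suitable. Members of $\U_\delta$ preserve the suitability of $\delta$.

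Fix a suitable $\delta$. By Lemma \ref{lemma_reflection}(1), the strategy of Player II and the construction in Lemma \ref{lemma_self_coding} stay within $V_\delta$ when applied to members of $V_\delta$. In particular, the self-coding algebras are dense in $\U_\delta$.

\begin{lemma}\label{lemma_factor}
If $\C\in\U_\delta$ is self-coding, then $\U_\delta\restrict\C$ is equivalent to $\C*\dot\U_\delta$.
\end{lemma}

\begin{proof}
For $(a,\dot\Q)\in\C*\dot\U_\delta$, let $e(a,\dot\Q)=(\C\restrict a)*\dot\Q$. This is an order-preserving map into $\U_\delta\restrict\C$. Given $\B\leq\C$, let $i:\C\to\B$ be the unique correct homomorphism. Let $a$ be least with $i(a)=1$, and let $\dot\Q$ name the quotient of $\B$ by the image of the generic filter. Then $\B$ is equivalent to $e(a,\dot\Q)$, so the range of $e$ is dense.

Suppose also that $\B\leq e(a',\dot\Q')$, and let $H\subseteq\B$ be generic. Then $V[H]$ is a $\Gamma$-extension of $V[G'*H']$ for some filter $G'*H'$ that is generic for $(\C\restrict a')*\dot\Q'$. Since $\C$ is self-coding, $G'=i^{-1}[H]$. As $H$ was arbitrary, $a\leq a'$ and $a\Vdash\dot\Q\leq\dot\Q'$. So $(a,\dot\Q)\leq(a',\dot\Q')$. It follows that $e$ preserves incompatibility, and hence is a dense embedding.
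\end{proof}

Thus if $K\subseteq\U_\delta$ is generic and $\C\in K$ is self-coding, then $G_\C=\{a\in\C:\C\restrict a\in K\}$ is generic for $\C$, and $V[K]$ is a $\U_\delta$-generic extension of $V[G_\C]$.

\begin{lemma}\label{lemma_restart}
Suppose $G$ is generic for some $\B\in\U_\delta$. Then every $\U_\delta^{V[G]}$-generic extension of $V[G]$ is a $\U_\delta^V$-generic extension of $V$.
\end{lemma}

\begin{proof}
Consider the quotients $\C/G$, where $\C\in\U_\delta^V$ is self-coding and includes $\B$ correctly. They are self-coding in $V[G]$. They are dense in $\U_\delta^{V[G]}$, by Lemma \ref{lemma_self_coding} applied to the iterations $\B*\dot\Q$. So by Lemma \ref{lemma_factor} in $V[G]$, the given extension is a $\U_\delta$-generic extension of $V[H]$ for some such $\C$ and some $V$-generic $H\subseteq\C$. Now apply Lemma \ref{lemma_factor} in $V$.
\end{proof}

\begin{lemma}\label{lemma_category}
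The poset $\U_\delta$ belongs to $\Gamma$ and forces $\delta=\kappa^+$. If $K\subseteq\U_\delta$ is generic, then each $\kappa$-sequence of ordinals in $V[K]$ lies in $V[G_\C]$ for some self-coding $\C\in K$.
\end{lemma}

\begin{proof}
Let $D\subseteq\U_\delta$ be dense and open. Say that $\B$ \emph{captures} $D$ if $\B\restrict b\in D$ for densely many $b\in\B$. If $\B$ captures $D$ and is correctly included in $\B'\in\U_\delta$, then $\B'$ captures $D$.

Every $\B\in\U_\delta$ is correctly included in a member of $\U_\delta$ that captures $D$. To see this, include $\B$ correctly in a self-coding $\C$. By the proof of Lemma \ref{lemma_factor}, there are a maximal antichain $A\subseteq\C$ and names $\dot\Q_a$ with $(\C\restrict a)*\dot\Q_a\in D$ for $a\in A$. If $\dot\Q$ mixes these names, then $\C*\dot\Q$ captures $D$.

Given a name for a $\kappa$-sequence of ordinals, let $D_\xi$ be the set of conditions deciding its $\xi$th entry. Starting from any $\B$, let Player I capture these sets one at a time during $\kappa$ stages of the iteration game. Then include the result correctly in a self-coding $\C\in\U_\delta$. If $\C\in K$, the sequence can be computed from $G_\C$. This proves the last assertion. It follows that $\delta$ has cofinality greater than $\kappa$ in $V[K]$. For each $\nu<\delta$, densely many self-coding algebras force $|\nu|\leq\kappa$. So once we know that $\U_\delta$ is distributive, we have $\delta=\kappa^+$ in $V[K]$.

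It remains to show that $\U_\delta\in\Gamma$. Force with $\Col(\delta,2^\delta)$, which is in $\Gamma$ and does not change $V_\delta$. In the extension, list the dense open subsets of $\U_\delta$ from $V$ in type $\delta$. Given $\B\in\U_\delta$, let Player I open with $\B$ and capture them all during $\delta$ stages of the game. If $G\subseteq\P_\delta$ is generic, then the algebras $\P_\xi\restrict p$, for $\xi<\delta$ and $p\in G_\xi$, generate a $V$-generic filter on $\U_\delta$ that contains $\B$.

Now take the lottery sum, over all $\B\in\U_\delta$, of the resulting iterations $\Col(\delta,2^\delta)*\dot\P_\delta$. This is a member of $\Gamma$. It adds a $V$-generic filter on $\U_\delta$, and that filter can contain any given condition. So $\U_\delta$ is equivalent to one of its complete subalgebras, and Lemma \ref{lemma_closure} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_absoluteness}]
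For (2), let $W''$ be a $\U_\lambda$-generic extension of $W'$. By Lemma \ref{lemma_restart}, it is also a $\U_\lambda$-generic extension of $W$. So $H(\kappa^+)^W$ and $H(\kappa^+)^{W'}$ are both elementary in $H(\kappa^+)^{W''}$, and the conclusion follows.

For (1), Lemma \ref{lemma_category} shows that $\U_\delta\in\Gamma$ and that it forces $2^\kappa=\kappa^+=\delta$. It is distributive and has size $\delta$, so it preserves $\GCH$.

For $a\in H(\kappa^+)$, say that $\varphi(a)$ is \emph{$\delta$-valid} if $\U_\delta$ forces $H(\kappa^+)\models\varphi(a)$. By Lemma \ref{lemma_restart}, $\delta$-validity is preserved by members of $\U_\delta$. An atomic formula is $\delta$-valid just when it is true, and validity commutes with conjunction. Moreover:
\begin{itemize}
\item $\neg\varphi(a)$ is $\delta$-valid if and only if no $\B\in\U_\delta$ forces that $\varphi(a)$ is $\delta$-valid.
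\item $\forall x\,\varphi(x,a)$ is $\delta$-valid if and only if every $\B\in\U_\delta$ forces that $\varphi(b,a)$ is $\delta$-valid for all $b\in H(\kappa^+)$.
\end{itemize}
In both cases the forward direction follows from Lemma \ref{lemma_restart}, and the converse from Lemmas \ref{lemma_factor} and \ref{lemma_category}. So for each $\varphi$, the $\delta$-validity of $\varphi(a)$ is defined over $V_\delta$ from $f$, by a formula that depends neither on $\delta$ nor on the $\Gamma$-extension in which we work.

Let $K\subseteq\U_\delta$ be generic, and suppose $H(\kappa^+)^{V[K]}\models\varphi(a)$. By Lemmas \ref{lemma_factor} and \ref{lemma_category}, there is a self-coding $\C\in K$ such that $a\in V[G_\C]$ and $\varphi(a)$ is $\delta$-valid in $V[G_\C]$. Since $\C\in V_\delta$, we have $V_\delta[G_\C]\prec V_\lambda[G_\C]$. So $\varphi(a)$ is $\lambda$-valid in $V[G_\C]$. Now $V[K]$ is an extension of $V[G_\C]$ by its $\U_\delta$, which is a member of its $\U_\lambda$. Hence $\varphi(a)$ is $\lambda$-valid in $V[K]$. As $\varphi$ and $a$ were arbitrary, $\BCFA_\lambda(\Gamma)$ holds in $V[K]$.
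\end{proof}

\section{The size of the power set}\label{section_power}

By Lemma \ref{lemma_restart}, $\BCFA_\lambda(\Gamma)$ implies that the hypothesis of Theorem \ref{theorem_wellorder} holds in $V_\lambda$. For ${<}\kappa$-closed forcing alone, the corresponding hypothesis already follows from $\kappa^{<\kappa}=\kappa$, so it puts no bound on $2^\kappa$.

\begin{proof}[Proof of Theorem \ref{theorem_wellorder}]
For $\kappa\leq\alpha<\kappa^+$, the nonstationarity of $E^i_\alpha$ is a $\Sigma_1$ property of $\alpha$, $i$ and $f$ over $H(\kappa^+)$. By (S2) and Lemma \ref{lemma_code}, some member of $\Gamma$ makes one of $E^0_\alpha$ and $E^1_\alpha$ nonstationary. So by hypothesis, one of them is already nonstationary, and by (S2) the other is stationary. Thus
\[A=\{\alpha\in[\kappa,\kappa^+):E^1_\alpha\text{ is nonstationary}\}\]
is $\Delta_1$ over $H(\kappa^+)$ in the parameter $f$.

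Let $x\subseteq\kappa$. By (S3), choose $\chi$ such that both $(\alpha,0)$ and $(\alpha,1)$ are alive for all $\alpha\geq\chi$. For $\zeta<\kappa$, let $c(\chi+\zeta)=1$ if $\zeta\in x$, and let $c(\chi+\zeta)=0$ otherwise. Then $\Code(c)$ is in $\Gamma$, and it forces $|\chi|=\kappa$. So it forces the following $\Sigma_1$ statement over $H(\kappa^+)$: there is $\alpha\geq\kappa$ such that $E^1_{\alpha+\zeta}$ is nonstationary for all $\zeta\in x$, and $E^0_{\alpha+\zeta}$ is nonstationary for all $\zeta\in\kappa\setminus x$.

By hypothesis this statement is true. Hence there is $\alpha\in[\kappa,\kappa^+)$ with $x=\{\zeta<\kappa:\alpha+\zeta\in A\}$. Sending $x$ to the least such $\alpha$ is a $\Delta_1$ injection of $\mathcal P(\kappa)$ into $\kappa^+$.
\end{proof}

Our classes differ from the proper and semiproper forcings in two ways. They are built around a guessing function, whose existence we derived from a Cohen generic or from diamond. Also, they add no bounded subsets of $\kappa$, so for $\kappa=\omega_2$ the axiom leaves $H(\omega_2)$ as it was in the ground model. We do not know whether either feature can be removed.

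\begin{question}
Does ${\rm ZFC}$, perhaps together with large cardinals, prove that there is a well-behaved class with $\lambda_\Gamma=\omega_2$? Can there be such a class whose category forcing axiom implies $2^{\omega_1}=\omega_3$?
\end{question}

\begin{thebibliography}{Woo99}

\bibitem[AV22]{AV} D.~Asper\'o and M.~Viale, \emph{Incompatible bounded category forcing axioms}, J. Math. Log. \textbf{22} (2022).

\bibitem[AuV17]{AuV} G.~Audrito and M.~Viale, \emph{Absoluteness via resurrection}, J. Math. Log. \textbf{17} (2017).

\bibitem[Bau83]{Bau} J.~E. Baumgartner, \emph{Iterated forcing}, Surveys in set theory, London Math. Soc. Lecture Note Ser. 87, Cambridge Univ. Press, 1983, 1--59.

\bibitem[CV06]{CV} A.~E. Caicedo and B.~Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and well orderings of the reals}, Math. Res. Lett. \textbf{13} (2006), 393--408.

\bibitem[CE18]{CE} B.~Cody and M.~Eskew, \emph{Rigid ideals}, Israel J. Math. \textbf{224} (2018), 343--366.

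\bibitem[Cum10]{Cum} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of set theory, Springer, 2010, 775--883.

\bibitem[FM09]{FM} S.-D. Friedman and M.~Magidor, \emph{The number of normal measures}, J. Symbolic Logic \textbf{74} (2009), 1069--1080.

\bibitem[Moo05]{Moo} J.~T. Moore, \emph{Set mapping reflection}, J. Math. Log. \textbf{5} (2005), 87--97.

\bibitem[She98]{She} S.~Shelah, \emph{Proper and improper forcing}, 2nd ed., Springer, 1998.

\bibitem[Via16]{Via} M.~Viale, \emph{Category forcings, ${\rm MM}^{+++}$, and generic absoluteness for the theory of strong forcing axioms}, J. Amer. Math. Soc. \textbf{29} (2016), 675--728.

\bibitem[Woo99]{Woo} W.~H. Woodin, \emph{The axiom of determinacy, forcing axioms, and the nonstationary ideal}, de Gruyter, 1999.

\end{thebibliography}

\end{document}
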